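# Portability from TSO to POWER, ARMv8 and RISC-V is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A program is *portable* from x86-TSO to a memory model M if TSO allows every execution that the program has under M. We prove that portability of finite-state programs with loops is decidable when M is POWER, ARMv8, RISC-V or release/acquire. In each case it is complete for the hyper-Ackermannian class HAck = $\mathbf F_{\omega^\omega}$. The same proof shows that ordinary robustness against the three hardware models is PSPACE-complete. The starting point is the cancellation argument that Calin, Derevenetc, Majumdar and Meyer introduced for partitioned global address spaces.

## 1. Previous work and new results

**Sequential consistency as the reference.** A program is *robust* against M if all its M-executions are sequentially consistent (SC) [2]. Robustness is PSPACE-complete for TSO [3], partitioned global address spaces [1], an operational model of POWER [4], and release/acquire (RA) [5]. The proof in [4] is presented without fences. Robustness is also decidable for RDMA [6].

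The most general result is due to Conrado, Spengler, Atig and Pavlogiannis [7]. They prove a PSPACE bound for every *prefix-closed* model definable in Kleene algebra with tests (KAT). They also show that robustness can be undecidable without prefix-closedness. Their theorem does not cover POWER, ARMv8 or RISC-V, which allow cycles of program order and reads-from and so are not prefix-closed.

**TSO as the reference.** Correct x86 code need not be robust. When it is ported, the question is whether the new architecture adds executions. For this problem:

- Alglave and Maranget [9] and Chakraborty [11] give static analyses.
- Ponce de León, Furbach, Heljanko and Meyer [10] decide portability of *loop-free* programs, with TSO to POWER as their main example. Their method cannot prove a program with loops portable.

Certain pairs of transactional models have been reduced to reachability under serializability [12]. To my knowledge, decidability for programs with loops was open from TSO to each of our four targets. The method of [7] rests on the bounded pathwidth of SC executions, whereas TSO executions have unbounded treewidth [8].

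**Results.** The hypotheses below are defined in Section 2.

> **Theorem 1.** Let M be regular, weaker than TSO, and cancellative. Then portability from TSO to M is decidable and lies in HAck. Robustness against M lies in PSPACE.

> **Theorem 2.** Axiomatic POWER [17], ARMv8 [18], RISC-V (RVWMO) [19] and RA satisfy these hypotheses. For each of them, portability from TSO is HAck-complete, and hence not primitive recursive. Hardness holds for six threads without fences or atomic updates. Robustness against each of them is PSPACE-complete.

The portability statements are new. So are the robustness statements for ARMv8, RISC-V and axiomatic POWER with fences. Theorem 1 also gives decidable portability to every prefix-closed KAT model weaker than TSO.

Throughout, data are finite, accesses have a single size, and compare-and-swap is the atomic update.

**Method and credit.** The key idea comes from [1]: cancel one event of a minimal violation, and the remainder belongs to the reference model. We add two ingredients.

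1. Every cycle forbidden by M must then pass through the cancelled event. Consistency becomes a non-reachability property, which has a local certificate even on graphs of unbounded width.
2. We prove cancellation for the axiomatic hardware models, where the cancelled write may have readers.

Cancelling a store on which no address or branch depends is an idea from [4]. Our TSO machine is a variant of the load-buffer semantics [14]. The connection with lossy channels, including the simulation in Section 6, comes from [13]. The relation D in Section 5 is the commit-before order of [15].

We use one external complexity result. Control-state reachability in lossy FIFO channel systems is decidable [21] and HAck-complete, already for one channel. HAck is closed under complement and elementary reductions [22, 23].

## 2. Definitions

We write ; for composition and [A] for the identity on a set A. The postfix symbols ?, ⁺ and ∗ denote reflexive, transitive and reflexive-transitive closure.

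### Programs and executions

A program has a finite set of values, which contains 0 and also serves as the set of locations. It has n threads, each with its own registers and a finite control-flow graph. The edges carry instructions

  a := E,  assume(E),  a := load(E),  store(E, E′),  fence.

Expressions are built from registers, constants and operators given by tables.

An instruction may carry an *annotation* for the target model, such as a fence kind or an acquire mode. A load, store or fence may also be flagged as *serializing*, like x86 locked accesses and MFENCE. Only TSO sees these flags. Unflagged accesses are *plain*.

A compare-and-swap consists of a serializing load, an assume on the loaded value, and, on the successful branch, a serializing *conditional* store to the same location. The relation rmw links the load to the store.

A *graph* consists of the following data.

- Each thread has a finite control-flow path from its initial node. The instruction occurrences are *events*, ordered by program order po.
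- Each load and store has a location. The two ends of an rmw edge have the same location.
- Each location has an initial write, which belongs to no thread.
- Each read has a source write at its location. This gives the relation rf.
- The writes to each location are totally ordered by co, with the initial write first.

R and W are the sets of reads and writes, together called *accesses*. The *label* of an event is its instruction, which determines its thread, and its location. An event is *last* if it ends the path of its thread.

A graph is an *execution* if its accesses can be given values with three properties. Initial writes have value 0. Each read has the value of its source. Each thread, run from zeroed registers with these read values, passes its assumes and computes the given locations and stored values.

Put fr = rf⁻¹;co and com = rf ∪ co ∪ fr. Let pl be po restricted to accesses of equal location. The suffix i selects edges within a thread, and the suffix e selects all other edges. Note that com∗ = (co ∪ fr)?;rf?.

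A read *feeds* a later expression of its thread if that expression depends on it syntactically, through registers. We write:

- r addr f if r feeds the address of f;
- r data f if r feeds the value stored by f;
- r ctrl f if r feeds an assume that precedes the access f.

### Models

A graph is *coherent* if pl ∪ com is acyclic. It satisfies *atomicity* if rmw ∩ (fre;coe) is empty.

Let pos(f) be f if f is a write, and the source of f if f is a read. Thus pos(f) co a means f (co ∪ fr) a. Coherence is equivalent to:

**(C)** If f pl g, then pos(f) co? pos(g), and pos(f) co g when g is a write.

Indeed, a failure of (C) gives a com-path from g to f. Conversely, assume (C) and give f the key (pos(f), 0) if it is a write and (pos(f), 1) if it is a read. Keys increase strictly along com and weakly along pl, so there is no cycle. In coherent graphs, rfi, coi and fri are contained in pl.

Let tpo be po restricted to accesses and serializing fences, minus the pairs (plain write, plain read). A graph is **TSO-consistent** if it is coherent, satisfies atomicity, and

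  ghb = tpo ∪ rfe ∪ co ∪ fr

is acyclic. If all accesses are serializing, this is SC. So robustness is a special case of portability.

A *violation* is an M-consistent execution that is not TSO-consistent. A program is portable if it has no violation.

**Regular models.** A *walk* moves along rf edges, immediate po edges and immediate co edges, in either direction. Consider finite automata whose transitions are such moves or tests of the current label. M is *regular* if such an automaton can be computed from the program in polynomial time, so that a graph is M-inconsistent exactly when the automaton accepts a closed walk.

This is KAT-definability [7, 16] with instructions included in the labels. It expresses conjunctions of acyclicity and irreflexivity axioms. An automaton follows a dependency by remembering one register, and compares threads or locations by remembering one of them. Atomicity is irreflexivity of fre;coe;rmw⁻¹.

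**Weaker than TSO.** This means that every TSO-consistent graph is M-consistent. For hardware targets we adopt the following convention on programs. Fences that order stores before loads, such as sync and DMB SY, are serializing. If annotations order a store before a later load, then one of the two is serializing.

**Cancellation.** Let e be a last event of G. A *reduct* of (G, e) is a graph obtained by deleting e and giving each reader of e some new source. Everything else is unchanged. M is *cancellative* if every M-consistent execution with a non-initial event has a reduct that is an M-consistent execution.

In a prefix-closed model one can always delete a last event that has no readers, so such models are cancellative. An example is RA, defined by atomicity and irreflexivity of (po ∪ rf)⁺;com∗: delete a non-initial (po ∪ rf)-maximal event. RA is regular, and it is weaker than TSO [20].

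## 3. Proof of Theorem 1

### 3.1 A normal form

**Lemma 3.** The program has a violation if and only if some pair (G, e) has a TSO-consistent reduct and satisfies:

- (a) G is an execution and e is a last event;
- (b) no closed walk accepted by the automaton of M visits e;
- (c) G is not TSO-consistent.

*Proof.* Take a violation G with the fewest events. It has a non-initial event. Cancellation gives an event e and a reduct that is a smaller M-consistent execution. By minimality this reduct is TSO-consistent. Conditions (a)–(c) hold.

Conversely, let G′ be a TSO-consistent reduct of a pair satisfying (a)–(c). Then G′ is M-consistent. A closed walk of G that avoids e is also a walk of G′, so it is not accepted. Together with (b), this shows that G is M-consistent. Hence G is a violation. ∎

### 3.2 Local certificates

A *tiling* consists of:

- a finite set Γ of colours, each of which determines a label;
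- finite automata for a language Thₜ ⊆ Γ∗ for each thread t and a language Coₓ ⊆ Γ∗ for each location x;
- a relation Rf ⊆ Γ × Γ.

It *accepts* a graph if the events can be coloured, respecting labels, so that each thread spells a word of Thₜ in po order, the writes to each x spell a word of Coₓ in co order, and the colours of each rf edge form a pair in Rf.

A tiling is *small* if its colours and automaton states are strings of polynomial length and its components can be recognized in polynomial space. The product of polynomially many small tilings is small and accepts the intersection.

**Lemma 4.** There is a uniformly given family of small tilings, indexed by strings of polynomial length, that together accept exactly the reducts of the pairs satisfying (a)–(c).

*Proof.* We first recognize the pairs themselves, marking e by an extra bit in its label.

*Condition (a).* The index specifies the thread of e, and colours carry values. The automaton for Thₜ simulates thread t and checks the position of the mark. The language Coₓ checks the initial value. The relation Rf checks equality of values.

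*Condition (b).* Let Q be the state set of the automaton of M. Form a directed graph on triples (event, state, layer), with layers 1 and 2. Within each layer, the edges follow the transitions of the automaton. Add an edge (f, p, 1) → (f, p′, 2) whenever p is final and p′ is initial.

An accepted closed walk visits e in state q exactly when (e, q, 1) reaches (e, q, 2). So (b) holds exactly when, for every q, there is a set I(q) of triples that is closed under edges, contains (e, q, 1) and omits (e, q, 2).

Colour each event f with {(q, p, i) : (f, p, i) ∈ I(q)}. This takes 2|Q|² bits. Each requirement concerns a single event, or two events that are adjacent in po, co or rf. A tiling can therefore check them all.

*Condition (c).* In each thread, tpo totally orders the plain reads. It also totally orders the remaining accesses and serializing fences. A shortest ghb-cycle has no chord, so it contains at most two events from each of these 2n chains. Similarly, a shortest cycle violating coherence has at most 2n events. After adding the sources of the reads, every failure of a TSO axiom is witnessed by at most 8n events and some po, co, rf and rmw edges between them.

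The index lists such a witness, with a name and a label for each event, and colours carry the names. Each name must occur exactly once. This is checked by the automaton of its thread, or of its location for an initial write. The listed edges are checked by Thₜ, Coₓ and Rf.

*Passing to reducts.* Take the product of these three tilings, and let the index also fix the colour γ of e. For the thread t of e, replace Thₜ by {u : uγ ∈ Thₜ}. Then make the following changes.

- If e reads x, require in addition that the word of x contain some α with (α, γ) ∈ Rf.
- If e writes x, replace Coₓ by {uv : u is nonempty and uγv ∈ Coₓ}. Add to Rf all pairs (α, β) such that β is a colour of a read of x and (γ, β) ∈ Rf.

Every reduct of an accepted pair inherits an accepting colouring. Conversely, take a graph accepted by the new tiling and append e to thread t. If e is a read, let it read from a write coloured α. If e is a write, insert it between u and v, and redirect to it every read whose rf edge is not allowed by the old Rf. The old tiling accepts the resulting pair, and the given graph is one of its reducts. ∎

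### 3.3 Tilings over TSO

The following machine generates graphs. It keeps a memory m that maps locations to writes, initially the initial writes. Each thread t has a FIFO queue Bₜ of *snapshots* of m, initially empty, and at most one reserved location.

At any time, the machine may append a copy of m to a queue or delete any snapshot. It may also extend the path of a thread t by one instruction, choosing a location x if one is needed:

- A serializing instruction first empties Bₜ.
- A plain load removes the first snapshot b from Bₜ and reads from b(x).
- A serializing load reads from m(x) and reserves x for t.
- A store w becomes the co-latest write to x. It sets m(x) := w, sets b(x) := w in every snapshot of Bₜ, and cancels all reservations of x. A conditional store is allowed only if t has x reserved.

Instructions have no other effects.

**Lemma 5.** The machine generates exactly the TSO-consistent graphs.

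*Proof. Generated graphs are consistent.* Give each plain read the time at which its snapshot was appended. Give every other event its execution time, with initial writes at time 0. Time increases along every ghb edge:

- *tpo.* Snapshots are used in FIFO order and after their creation. A serializing event discards all older snapshots of its thread.
- *co.* Stores are executed in co order.
- *rfe.* An external source was in m at the time of the read.
- *fr.* The source was in m at the time of the read, or was executed after that time. All co-later writes are therefore executed after that time.

Reservations give atomicity.

For coherence, fix t and x. List pos of the latest access of t to x, if there is one, then the x-entries of Bₜ from front to back, then m(x). Every move keeps this list nondecreasing in co. This gives (C).

*Consistent graphs are generated.* List the accesses and serializing fences in a linear extension of ghb, with the initial writes first. Process the non-initial entries in order. At a plain read, append a snapshot for it to the queue of its thread. At any other entry, execute the event. Execute each plain read and each unlisted event as soon as its po-predecessors have been executed and its snapshot, if it needs one, exists.

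Suppose we reach an entry f that is not a plain read. All its listed po-predecessors precede it in the list, so all its po-predecessors have been executed. If f is serializing, the reads po-after f come later in the list, so the queue is already empty. Snapshots are appended in po order, and stores are executed in co order.

A read r of x therefore obtains the co-latest among the writes to x that are listed before r or are po-before r. Its source in the given graph is one of these writes, because rfe ⊆ ghb and rfi ⊆ po. No co-later write is among them, by fr ⊆ ghb and coherence. So r obtains the correct source.

Finally, a write to x listed between the two ends of an rmw edge on x would violate atomicity. So the required reservations survive. ∎

To decide whether a small tiling accepts a TSO-consistent graph, run this machine with colours in place of events. Each thread is generated in po order and each location in co order, so the automata for Thₜ and Coₓ can run in the finite control. Check Rf at each load, and accept when all the automata accept.

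The queues are lossy FIFO channels over a finite alphabet. To empty or update a queue, append a marker and receive messages until the marker returns, discarding each message or resending its updated version. A message lost during this operation amounts to a deletion before or after it. If the marker is lost, the operation never finishes.

By Lemmas 3–5, non-portability reduces to exponentially many reachability questions for lossy channel systems of exponential size. So portability lies in HAck.

If all accesses are serializing, the queues can be omitted. Indices and configurations then have polynomial size, and Savitch's theorem gives PSPACE. This proves Theorem 1. ∎

## 4. Cancellation for ARMv8 and RISC-V

### 4.1 Choosing the event

This subsection also applies to POWER. Primes denote relations of a reduct G′.

If some last event is not a write, delete it. The result is an execution. Each of its walks is a walk of the original graph, so consistency in a regular model is preserved. **From now on, assume that every last event is a write.** Define

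  dep = rf ∪ data ∪ ((addr;po?) ∪ ctrl);[W].

**Lemma 6.** Let G be an execution satisfying atomicity. Let e be a last write from which no nonempty dep-path leads to a last write. Then every reduct G′ of (G, e) satisfies atomicity. If rf′ ∪ data is acyclic, then G′ is an execution.

*Proof.* A read that feeds an address or an assume has a dep edge to the last write of its thread. So the set C = {f : e (rf ∪ data)∗ f} contains no such read. In particular, the read of an rmw edge keeps its source, which preserves atomicity.

Keep the values of the accesses outside C. Recompute the other values in a topological order of rf′ ∪ data. An access outside C has the same rf- and data-predecessors as before, and they lie outside C, so its value is still correct. All addresses and assumes evaluate as before. ∎

### 4.2 The two models

Both models require coherence, atomicity and acyclicity of a relation

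  ob = rfe ∪ co ∪ fr ∪ σ ∪ (σ₁;rfi).

The relations σ and σ₁ are defined by automata walking along po alone. In coherent graphs they satisfy:

- (M1) σ ∪ (σ₁;rfi) ⊆ tpo⁺;
- (M2) data ⊆ σ₁ ⊆ σ?;
- (M3) data ∪ ((addr;po?) ∪ ctrl);[W] ⊆ σ.

For ARMv8 [18], let σ be *locally-ordered-before* and let σ₁ = data. In coherent graphs σ already contains coi, fri and data;rfi.

For RVWMO, use the herd formulation in [19]. Let σ consist of the preserved-program-order rules other than 2, 3 and 12. Rules 3 and 12 form σ₁;rfi, where σ₁ = addr ∪ data ∪ [conditional stores]. Rule 2 orders two loads of one location that have different sources and no intervening store to that location. By coherence it is contained in fr;rfe, so it is redundant.

Property (M1) follows from our convention on serializing instructions. Both models are regular, and by (M1) they are weaker than TSO.

**Proposition 7.** Every model of this form is cancellative.

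*Proof.* First, dep is acyclic in every consistent graph. Cut a dep-cycle at its rfe edges. Each piece runs from a read to a write within one thread. It begins with a path in (data;rfi)∗. This is followed either by a final data edge, or by an edge in (addr;po?) ∪ ctrl, which can be prolonged to the final write of the piece. By (M2) and (M3), each piece is an ob-path. This contradicts acyclicity of ob.

Choose e to be dep⁺-maximal among the last writes. Redirect its readers to its immediate co-predecessor p. The map that sends e to p and fixes all other writes is monotone and never moves a write upwards in co. So (C) is preserved.

Since e is last, each of its readers r is external. The new edge p → r can therefore be replaced by the old path p co e rfe r. By (M2), every new edge of σ₁;rfi′ lies in σ?;co;rfe. Also fr′ ⊆ fr. Hence ob′ ⊆ ob⁺.

Lemma 6 gives atomicity, so G′ is consistent. Then dep′ is acyclic, and Lemma 6 shows that G′ is an execution. ∎

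## 5. Cancellation for POWER

On POWER, the path p co e rfe r can impose less ordering than a direct edge p rfe r. The new sources must therefore be chosen more carefully.

### 5.1 The model

The following relations are between accesses.

- sync relates accesses separated in po by a sync instruction.
- bar relates accesses separated by a sync or an lwsync. We call these two instructions *barriers*.
- fence = sync ∪ (bar ∖ (W × R)).
- ctrlisync is the part of ctrl in which an isync lies between the assume and the target.

Define

  rdw = pl ∩ (fre;rfe),  detour = pl ∩ (coe;rfe),

  ii₀ = addr ∪ data ∪ rdw ∪ rfi,  ci₀ = ctrlisync ∪ detour,

  cc₀ = addr ∪ data ∪ pl ∪ ctrl ∪ (addr;po),

  ppo = ([R];cc₀⁺;[W]) ∪ ([R];(ii₀ ∪ (cc₀∗;ci₀))⁺;[R]),

  hb = ppo ∪ fence ∪ rfe,  pb = rfe?;fence;hb∗,

  p₁ = [W];pb;[W],  p₂ = com∗;pb?;sync;hb∗.

A graph is POWER-consistent if it is coherent, satisfies atomicity, and satisfies:

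- *No thin air:* hb is acyclic.
- *Observation:* fre;(p₁ ∪ p₂);hb∗ is irreflexive.
- *Propagation:* co ∪ p₁ ∪ p₂ is acyclic.

This is the model of [17] with its recursion solved. In a coherent graph ii₀ ∪ ci₀ ⊆ cc₀, so the recursive relations ic and cc of [17] both equal cc₀⁺. This gives the displayed ppo. Also pb is transitive, so pb∗ = pb?.

In rdw and detour, coherence lets us replace pl by "same thread". Hence POWER is regular.

Let S be the set of sync events, and put

  λ = data ∪ pl ∪ rf,

  Out = [S];po;[R ∪ W];hb∗,

  J = [R ∪ W];rf?;pb?;po;[S],

  In = (co ∪ fr)?;J.

Then p₂ = In;Out. So Propagation is equivalent to acyclicity of

  K = co ∪ p₁ ∪ In ∪ Out.

**Lemma 8.** In a coherent graph:

1. For χ ∈ {pb, Out}, we have χ;λ∗ ⊆ χ;pl? and χ;λ∗;[W] ⊆ χ.
2. J ⊆ hb∗;po;[S]. Consequently pb;J ⊆ J.

*Proof.* (1) We first show χ;cc₀∗;[W] ⊆ χ. Suppose u χ f cc₀⁺ w with w a write. If f is a read, then f ppo w. If f is a write, the edge entering f is a fence edge, a ppo edge, or the initial po edge of Out. Each of these can be prolonged to w.

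Now induct along the λ-path. A step to a write lies in cc₀ and is covered by this inclusion. A pl step preserves membership in χ;pl?. An rf step starts at a write, which χ reaches by induction, and the step lies in hb or in pl.

(2) Only a path beginning with w rfi g needs an argument. If the rest of the path contains no write, it stays in one thread, so w is po-before the final sync. Otherwise the first write after g lies in the same thread, beyond a barrier, and w has a fence edge to it. ∎

In a TSO-consistent graph, hb and Out are contained in ghb⁺. So is J, by Lemma 8(2). All the POWER axioms follow, so POWER is weaker than TSO.

**Proposition 9.** POWER is cancellative.

The rest of this section proves the proposition. Fix a consistent execution G whose last events are all writes.

### 5.2 The cancelled write

Put D = rf ∪ cc₀ ∪ bar. Then dep ⊆ D and hb ⊆ D⁺.

The relation D is acyclic. Indeed, cut a D-cycle at its rfe edges. Each piece goes from a read to a write. It is a fence edge if it uses bar, and a ppo edge otherwise. So hb would have a cycle.

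Choose e to be D⁺-maximal among the last writes, and let x be its location. Let Z be the set of readers of e, all of which are external. Put

  F = {f : e D∗ f}.

Then Z ⊆ F, and:

**(F)** F is closed under D. No event of F is followed in its thread by a barrier, or has an outgoing addr or ctrl edge. Hence every D-edge starting in F lies in λ.

Indeed, an event contradicting the second sentence would have a D-edge to the last write of its thread, against the choice of e.

### 5.3 The new sources

Fix a strict linear order < extending K. Define two relations in G:

  T = ≤;Out;λ∗,  U = [W];((pb;λ∗) ∪ (J;T)).

Informally, a U f says that barriers have made the write a visible to f. Both relations are closed under appending λ-steps. By Lemma 8(1):

**(O)** T;[W] and U;[W] are contained in <.

**Claim A.** If a U f, then a ∉ F. If moreover a and f have the same location, then a co? pos(f).

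*Proof.* A possibly empty D-path leads from a to an access that is followed by a barrier. So a ∉ F by (F).

Suppose pos(f) co a. By Lemma 8(1) and (C), there is an access g with g (co ∪ fr) a such that either

  a pb g,  or  a J s ≤ s₁ Out g for some s, s₁ ∈ S.

In the second case s₁ Out g In s. This gives s₁ < s, a contradiction. In the first case there are four possibilities.

- If g is a write, then a p₁ g co a violates Propagation.
- If g fri a, then g ppo a, so hb has a cycle.
- If g fre a and the pb-path contains a write after a, then a (p₁;hb∗) g, and Observation fails.
- If g fre a and there is no such write, then a (rfe?;pl) g, and coherence fails. ∎

For r ∈ Z, let N(r) consist of:

1. the initial write of x;
2. the writes pos(g) with g pl r and g ∉ Z;
3. the writes a to x with a U r.

By (C) and Claim A, every member of N(r) is strictly co-before e. **Form G′ by deleting e and letting each r ∈ Z read from the co-maximum of N(r).** Let ν be the set of new rf edges.

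The graph G′ satisfies (C). To see this, let f pl g. If only g lies in Z, then pos(f) ∈ N(g). If both lie in Z, then N(f) ⊆ N(g). If only f lies in Z, then pos′(f) co e co? pos(g). Other pairs are unchanged.

Claim A and the definition of N also give:

**(P)** If a U f and f ≠ e, then f (co′ ∪ fr′) a does not hold.

**Claim B.** T;ν ⊆ T and U;ν ⊆ U.

*Proof.* Let w ν r. If w is initial, it is in the range of neither T nor U. If w is of the second kind in N(r), then w λ⁺ r and we are done. So assume w U r.

By Lemma 8(1), c T w implies c (≤;Out) w, and a (pb;λ∗) w implies a pb w. There are two cases.

- Suppose w (pb;λ∗) r. Since pb ⊆ hb⁺, c T w implies c T r, and a pb w implies a (pb;λ∗) r.
- Suppose w J s T r. Then c T w implies c < w < s, and hence c T r. Also a pb w implies a J s by Lemma 8(2), and hence a U r.

This proves closure for T and handles the first part of U. The second part, J;T, is closed because T is. ∎

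### 5.4 Paths in the reduct

**Claim C.**

1. An hb′ or rf′ edge ending outside F starts outside F, and is an hb or rf edge respectively.
2. An hb′ edge starting in F ends in F and lies in λ⁺ ∪ ν.
3. An hb′ edge entering F from outside lies in (hb;λ∗) ∪ ν.

*Proof.* The relations cc₀ and fence are unchanged on the remaining events. We have ppo′ ⊆ cc₀⁺, and all ν edges end in F. Membership of a pair in rfi, rdw or detour can change only if one of its ends lies in Z. Together with (F), this gives parts 1 and 2.

For part 3, the only case left is a ppo′ edge from a read u ∉ F to a read v ∈ F. Expand it into a cc₀-path made of blocks, each in ii₀′ or in cc₀∗;ci₀′. If this path contains a write w ∈ F, then u ppo w λ∗ v.

Otherwise let g → f be the step that enters F. All events from f onwards are reads of F. No ci₀′ step starts at such a read, by (F) and because detour starts at writes. So g → f is the final step of its block. All earlier steps are the same in G.

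If this step has the same type in G, then u ppo f. If not, then f ∈ Z, g ∉ Z and g pl f. Hence pos(g) co e rfe f. In G the step is then an rdw edge if g is a read, and a detour edge if g is a write. It still completes a block, so again u ppo f. Finally, f λ∗ v. ∎

A path enters F at most once. Claim C therefore gives

  pb′ ⊆ pb;(λ ∪ ν)∗  and  Out′ ⊆ Out;(λ ∪ ν)∗.

The last access on a J′-path precedes a sync, so it lies outside F. By Claim C(1), the whole path lies outside F and exists in G. With Claim B we obtain:

**(I)** [W];pb′ ⊆ U, Out′ ⊆ T and J′ ⊆ J. No J′ edge starts in F.

### 5.5 The axioms hold in G′

*No thin air.* By Claim C, an hb′-cycle lies entirely outside F or entirely inside F. In the first case it is an hb-cycle. In the second case its edges lie in λ⁺ ∪ ν. A ν edge starting in F must come from the second kind of member of N(r), by Claim A, so it lies in λ⁺. Thus D would have a cycle.

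*Propagation.* A read on a K′-cycle is entered by Out′ and left by In′. So it suffices to show that < contains

  co′,  p₁′,  [W];In′,  Out′;[W]  and  Out′;In′.

The first four follow from (I), (O) and the choice of <. For the fifth, let s Out′ f In′ s₁.

- If f J′ s₁, then f ∉ F. Both paths exist in G, so s < s₁.
- Otherwise f (co′ ∪ fr′) a J s₁ for some write a. By (I) we have s T f. So s₁ ≤ s would imply a U f, contradicting (P). Hence s < s₁.

*Observation.* We have fre′;p₂′;hb′∗ ⊆ p₂′, which is irreflexive by Propagation. We also have p₁′;hb′∗ ⊆ U by (I). So fre′;p₁′;hb′∗ is irreflexive by (P).

Lemma 6 gives atomicity, so G′ is consistent. Then D′ is acyclic by the argument of Section 5.2, and Lemma 6 shows that G′ is an execution. This proves Proposition 9. ∎

## 6. Lower bounds

Let M be any of the four models. Take a lossy channel system with one channel, a target control state, and a message alphabet Σ that contains neither 0 nor #. We build a program with plain accesses only.

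- **Thread 1** follows the control graph of the system. To send a, it stores a and then # to x. To receive a, it loads y twice, assuming after the first load that the value is a and after the second that it is #. In the target state it may store 1 to z and stop.
- **Thread 2** repeats b := load(x); assume(b = b); store(y, b).
- **Threads 3–6** each load z and assume that the value is 1. They then run the standard IRIW test on fresh locations u and v. One stores 1 to u, one stores 1 to v, and the other two load u and v in opposite orders.

Consider the IRIW outcome in which both reading threads see 1 and then 0. TSO forbids it. All four targets allow it, since the hardware models do not order the two loads and the only cycle is not of the form that RA forbids.

In every M-consistent execution, po ∪ rf is acyclic on threads 1 and 2. For RA this is an axiom. For the hardware models, each load has a ctrl edge to all later stores of its thread, and we have shown that dep is acyclic.

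**Lemma 10.** A coherent graph of threads 1 and 2 with no store to z and with po ∪ rf acyclic is TSO-consistent.

*Proof.* Each thread writes a single location, of which it is the only writer. So a ghb edge leaving a non-initial write is either an rfe edge or lies in co ∩ po.

On a ghb-cycle, each fr edge therefore begins a segment r (fr;co∗;rfe) r′. The two reads have the same location, so they belong to the same thread. Coherence gives r po r′. Replacing each such segment by this po edge yields a cycle of po ∪ rf, a contradiction. ∎

We now show that the program has a violation exactly when the target state is reachable.

*Suppose there is a violation.* It must contain the store to z. Otherwise threads 3–6 perform at most their first loads, which lie on no cycle, and Lemma 10 applies.

Each load of y by thread 1 traces back, through thread 2, to a store of the same value to x. That store is po-earlier than the load, because po ∪ rf is acyclic. By coherence, this map from loads to stores is nondecreasing in po. It is strictly increasing because the loaded values alternate between Σ and #. So receives are matched injectively, and in order, to earlier sends. Losing the unmatched messages gives a run that reaches the target.

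*Suppose a run reaches the target.* Let thread 1 follow it. Just before each receive, let thread 2 copy the two stores of the matching send, and let thread 1 read the copies. By Lemma 10 this graph is TSO-consistent, and hence M-consistent.

Now add the store to z. Let threads 3–6 read it and produce the IRIW outcome above. No po or com edge leads from the new events to the old ones. So each cycle of po ∪ com lies in the old graph or among the IRIW accesses. Apart from atomicity, which is vacuous here, the axioms of M forbid only cycles of po ∪ com, and M allows both parts. The result is a violation.

This proves HAck-hardness of portability.

For robustness, omit thread 2. Let thread 1 simulate a polynomial-space Turing machine in its registers and store 1 to z on acceptance. The program is robust exactly when the machine does not accept. This proves PSPACE-hardness and completes the proof of Theorem 2. ∎
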